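\documentclass[reqno,11pt]{amsart}

\usepackage[margin=1.0in]{geometry}
\usepackage{amssymb,amsmath}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{thm}{Theorem}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\kk}{\Bbbk}
\newcommand{\I}{\sqrt{-1}}
\newcommand{\Ztwo}{\Z/2\Z}
\newcommand{\cat}{\mathcal{C}}
\newcommand{\catD}{\mathcal{D}}
\newcommand{\catq}{\mathcal{D}^{q}}
\newcommand{\catInt}{\mathcal{D}^{q,\mathrm{int}}}
\newcommand{\gloo}{\mathfrak{gl}(1\vert 1)}
\newcommand{\Uq}{U_q^E(\gloo)}
\newcommand{\Gr}{\mathsf{G}}
\newcommand{\Zt}{\mathsf{Z}}
\newcommand{\XX}{\mathsf{X}}
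\newcommand{\mt}{\mathsf{t}}
\newcommand{\qd}{\mathsf{d}}
\newcommand{\unit}{\mathbb{I}}
\newcommand{\ve}{\varepsilon}
\newcommand{\TQFT}{\mathcal{Z}}
\newcommand{\CS}{\mathcal{S}}
\newcommand{\CM}{\mathcal{M}}
\newcommand{\hS}{\widehat{S}}
\newcommand{\pair}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Id}{Id}
\DeclareMathOperator{\ptr}{ptr}
\DeclareMathOperator{\str}{str}
\DeclareMathOperator{\ev}{ev}
\DeclareMathOperator{\coev}{coev}

\begin{document}

\title[Relative modularity for quantum $\gloo$]{A short proof of relative modularity for unrolled quantum $\gloo$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Geer and Young showed that categories of weight modules over the unrolled quantum group $\Uq$ are relative modular, and so define three dimensional topological quantum field theories. We give a short proof, by linear algebra, which covers all cases at once. It rests on the product of the two odd generators. The adjoint action of this element gives generic semisimplicity and a formula for the modified trace, and a telescoping sum identifies the element with a Kirby-colored meridian. The proof determines exactly which gradings by weights are relative modular, and leads to two corrections of the original data at roots of unity. We also give a short proof that the state spaces of the theory defined by any relative modular category are finite dimensional.
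\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section*{Introduction}

The subject of this paper is the theorem of Geer and Young \cite[Theorem 2]{GY} that weight modules over the unrolled quantum group of $\gloo$ form relative modular categories. We derive it directly from the defining relations of the algebra. We first describe the role of the theorem and the existing proofs.

\subsection*{Background and motivation}

A relative modular category is a ribbon category, graded by an abelian group $\Gr$, whose homogeneous parts outside a small set $\XX\subset\Gr$ are semisimple and finite up to the action of a group $\Zt$ of invertible objects. A modified trace \cite{GKP1} replaces the quantum trace, and a condition on Kirby-colored meridians replaces invertibility of the $S$-matrix. Building on \cite{CGP,BCGP}, De Renzi attached to each such category a three dimensional topological quantum field theory (TQFT) \cite{DR}. Geer and Young applied this to the category $\catq$ of weight $\Uq$-modules and to its subcategory $\catInt$ of integral modules, and proposed the resulting theories as models of $\mathfrak{psl}(1\vert1)$ and $U(1\vert1)$ Chern--Simons theory.

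Their proof of relative modularity goes through the non-semisimple part of the category. They construct the projective indecomposable modules, find all morphisms between them, decompose tensor products of simple modules and evaluate three kinds of open Hopf link. The modified trace comes from a general existence theorem for unimodular categories \cite{GKP3}, and the ribbon structure from a theorem which extends a twist from generic objects \cite{GP}. Modularity is then checked separately for arbitrary $q$ and for roots of unity.

The closest later work is that of Garner, Geer and Young \cite{GGY}, who treat a class of Lie superalgebras containing $\gloo$ and describe relative modular structures by lattices of weights. They too obtain the twist by extension from generic objects and the modified trace from unimodularity; see also \cite{PY} for $\mathfrak{osp}(2\vert 2n)$. Geer, Patureau-Mirand and Rupert \cite{GPR} give an abstract criterion, which requires pre-modularity, unimodularity, an invertible $S$-matrix and control of a M\"uger center. Shimizu and Yadav \cite{SY} study the related question of non-degeneracy for local modules over simple current algebras, with $\Uq$ as an example.

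\subsection*{Main results}

Section \ref{sec:prelim} contains the definitions. It ends with a short proof of \cite[Theorem 1]{GY}, in which the hypothesis of TQFT finiteness made there is not needed.

\begin{thm}[Theorem \ref{thm:finDim}]\label{thm:A}
The TQFT of a relative modular category has finite dimensional state spaces.
\end{thm}

Section \ref{sec:gl} is devoted to the main theorem. Fix $q=e^{\hbar}\neq\pm1$. Let $\catD$ be $\catq$ or $\catInt$, with group of weights $\Lambda=\C^2$ or $\C\times\Z$, respectively. For weights $\lambda=(\lambda_E,\lambda_G)$ and $\mu=(\mu_E,\mu_G)$, put
\begin{equation}\label{eq:forms}
\pair{\lambda}{\mu}=q^{-2(\lambda_E\mu_G+\lambda_G\mu_E)},
\qquad
\vartheta(\lambda)=q^{\lambda_E-2\lambda_E\lambda_G}.
\end{equation}

\begin{thm}[Theorem \ref{thm:main} and Proposition \ref{prop:converse}]\label{thm:B}
Let $L\subset\Lambda$ be a subgroup containing $(0,1)$ and let $L_0$ be the radical of $\pair{-}{-}$ on $L$. The ribbon category $\catD$, graded by weights modulo $L$, admits a relative modular structure if and only if $L/L_0$ is finite and $\vartheta=1$ on $L_0$. In that case $\Zt=L_0\times\Ztwo$, the relative modularity parameter is $\zeta=-[L:L_0]$, and $\catD$ is TQFT finite.
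\end{thm}

The five cases which make up \cite[Theorem 2]{GY} correspond to the following choices of $L$, where $\varpi=\pi\I/\hbar$. The theorem numbers refer to the October 2022 version of \cite{GY}.
\[
\renewcommand{\arraystretch}{1.3}
\begin{array}{c|c|c|c|c|c}
\text{Theorem} & \catD & \hbar & L & \Gr & \zeta\\ \hline
2.16 & \catq & \text{arbitrary} & 0\times\C & \C & -1\\
2.20 & \catq & 2\pi\I/r,\ r\text{ odd} & \Z^2 & \C/\Z\times\C/\Z & -r^2\\
2.22 & \catq & \pi\I/r,\ r\text{ even} & \Z(1,\frac1{2r})+\Z(0,1) & \C/2\Z\times\C/\Z & -r^2\\
2.23 & \catInt & \text{arbitrary} & 2\varpi\Z\times\Z & \C/2\varpi\Z & -1\\
2.25 & \catInt & 2\pi\I/r,\ r\text{ odd} & \Z^2 & \C/\Z & -r^2
\end{array}
\]
In every row the groups $\Gr$ and $\Zt$ and the scalar $\zeta$ agree with \cite{GY}. Two other pieces of data in that version have to be changed. In the second and third rows the set $\XX$ must be enlarged, and in the third row the subgroup $L$ above must replace $2\Z\times\Z$. Remark \ref{rem:corrections} shows that the statements fail without these changes. We have not compared the journal version of \cite{GY}, and we do not revisit the computations of partition functions, graded dimensions and mapping class group actions in \cite[Theorems 3--5]{GY}.

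The proof of Theorem \ref{thm:B} has two steps. After rescaling, the odd generators satisfy $x^2=y^2=0$ and $xy+yx=K-K^{-1}$, with $K$ central.
\begin{enumerate}
\item The double supercommutator $T(f)=[x,[y,f]]$ turns weight preserving linear maps into module maps, as averaging does for a finite group. Maschke's theorem for $T$ is generic semisimplicity. The rule $\mt(T(f))=\str(f)$ defines the modified trace. Schur orthogonality for $T$ says that $\qd(V)\,xy$ acts on $V\otimes V^*$ as $\coev\circ\ev$ when $V$ is simple and projective.
\item A meridian colored by a generic simple module acts on any weight space of any module as a multiple of $yx$ plus a scalar. In the sum over a Kirby color the scalars telescope, and what remains is a character sum over $L/L_0$.
\end{enumerate}
Together these are the modularity condition. We never construct a non-simple projective indecomposable or decompose a tensor product, and we use none of the theorems of \cite{GKP3,GP,GPR}.

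Several ingredients are known. The $R$-matrix and the ribbon structure go back to \cite{Kul,KT,Viro,Sar}; we verify them in the conventions of \cite{GY} to keep the proof complete. Detecting projectivity by averaging is Higman's criterion \cite{Hig}. The element $xy$ plays the role of a cointegral, and the relation between integrals and modified traces is due to Beliakova, Blanchet and Gainutdinov \cite{BBG}; see \cite{GHP} for unrolled quantum groups. That Kirby colors behave like integrals is familiar from \cite{Hen,DGP}. The use of a lattice to index the structures follows \cite{GGY}. What we add is the reduction of the whole theorem to Lemmas \ref{lem:T} and \ref{lem:meridian}.

\section{Preliminary material}\label{sec:prelim}

Let $\kk$ be an algebraically closed field and $\cat$ a $\kk$-linear braided pivotal category with $\End_{\cat}(\unit)=\kk$.

\subsection{Ribbon categories and modified traces}

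We write $c$ for the braiding, $\ptr_L$ and $\ptr_R$ for the left and right partial traces, and
\[
\coev_V:\unit\to V\otimes V^*,\qquad \ev_V:V\otimes V^*\to\unit
\]
for two of the four duality maps. The category $\cat$ is \emph{ribbon} if $\ptr_L(c_{V,V})=\ptr_R(c_{V,V})$ for all $V$, and this morphism is then the twist $\theta_V$ \cite[\S3.3]{TV}. A strand colored by $W$ with a meridian colored by $V$ evaluates to
\[
\Phi_{V,W}=\ptr_R(c_{V,W}\circ c_{W,V})\in\End_{\cat}(W).
\]
We extend $\Phi$ linearly in its first index.

A \emph{modified trace} on the projective objects of $\cat$ consists of linear forms $\mt_P:\End_{\cat}(P)\to\kk$ such that
\[
\mt_P(gf)=\mt_Q(fg),\qquad \mt_{P\otimes W}=\mt_P\circ\ptr_R
\]
for all projective $P,Q$, all $f:P\to Q$ and $g:Q\to P$, and all $W\in\cat$. Put $\qd(P)=\mt_P(\Id_P)$.

\subsection{Relative modular categories}

The next definition is from \cite{CGP,DR}, in the form used in \cite[\S1.3]{GY}. A family of objects \emph{dominates} a full subcategory if the identity of each object of that subcategory is a finite sum of morphisms which factor through members of the family.

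\begin{definition}\label{def:relMod}
Let $\Gr$ and $\Zt$ be abelian groups, and let $\XX=-\XX$ be a subset of $\Gr$ such that no finite union of its translates is $\Gr$. Let $\cat$ be ribbon, with a non-zero modified trace on its projective objects. Then $\cat$ is a \emph{modular $\Gr$-category relative to $(\Zt,\XX)$} if it is equipped with the following.
\begin{enumerate}[label=\textup{(M\arabic*)}]
\item\label{M1} A decomposition $\cat\simeq\bigoplus_{g\in\Gr}\cat_g$ with $\unit\in\cat_0$, $\cat_g^*\subset\cat_{-g}$ and $\cat_g\otimes\cat_h\subset\cat_{g+h}$.
\item\label{M2} A monoidal functor $\sigma:\Zt\to\cat_0$ with $\sigma(0)=\unit$, such that each $\sigma(k)$ has trivial twist and quantum dimension $\pm1$, and $\Zt$ acts freely on isomorphism classes of simple objects.
\item\label{M3} A bicharacter $\psi:\Gr\times\Zt\to\kk^{\times}$ with $c_{\sigma(k),V}\circ c_{V,\sigma(k)}=\psi(g,k)\Id$ for $V\in\cat_g$.
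\item\label{M4} For each $g\notin\XX$, a finite set $\Theta(g)$ of simple objects whose evaluations are epimorphisms, such that the objects $V\otimes\sigma(k)$, for $V\in\Theta(g)$ and $k\in\Zt$, have only scalar endomorphisms, have no non-zero morphisms to one another, and dominate $\cat_g$.
\item\label{M5} A scalar $\zeta\in\kk^{\times}$ such that, for all $g,h\notin\XX$ and $V,V'\in\Theta(g)$, the \emph{Kirby color} $\Omega_h=\sum_{U\in\Theta(h)}\qd(U)\,U$ satisfies
\[
\qd(V)\,\Phi_{\Omega_h,V\otimes V'^*}=
\begin{cases}
\zeta\,\coev_V\circ\ev_V&\text{if }V=V',\\
0&\text{otherwise.}
\end{cases}
\]
\end{enumerate}
\end{definition}

\begin{definition}[{\cite[Definition 1.15]{GY}}]
Such a category is \emph{TQFT finite} if:
\begin{enumerate}[label=\textup{(F\arabic*)}]
\item\label{F1} the projective indecomposables of each $\cat_g$ form finitely many $\Zt$-orbits up to isomorphism;
\item\label{F2} $\bigoplus_{k\in\Zt}\Hom_{\cat}(\sigma(k),P)$ is finite dimensional for each projective $P$;
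\item\label{F3} the projective indecomposables dominate the projective objects.
\end{enumerate}
\end{definition}

\subsection{Finite dimensionality of state spaces}

This subsection is not used in Section \ref{sec:gl}. Let $\cat$ be relative modular. A decorated surface is a closed oriented surface with $\cat$-colored points, a compatible $\Gr$-valued degree one cohomology class on their complement, base points and a Lagrangian. A decorated cobordism carries a $\cat$-colored ribbon graph, a compatible cohomology class relative to the base points, and an integer signature defect. Only admissible cobordisms are allowed. We need only know that a cobordism is admissible if each of its components contains an edge colored by a projective object.

Fix a homogeneous simple projective $P$, and let $\hS_k$ be the sphere with points $(P,+)$, $(\sigma(k),+)$ and $(P,-)$. We use the following properties of De Renzi's TQFT $\TQFT$, which are also the starting point in \cite{GY}.
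\begin{enumerate}[label=\textup{(Z\arabic*)}]
\item\label{Z1} $\TQFT$ is a monoidal functor from admissible decorated cobordisms to $\Zt$-graded vector spaces, of possibly infinite dimension \cite[Theorem 6.2]{DR}.
\item\label{Z2} $\TQFT(\CS)$ is spanned by the classes of connected cobordisms $\emptyset\to\CS\sqcup\hS_k$, $k\in\Zt$ \cite[Lemma 4.7]{DR}. By construction, cobordisms act on these classes by gluing.
\end{enumerate}

\begin{theorem}\label{thm:finDim}
The vector space $\TQFT(\CS)$ is finite dimensional for every decorated surface $\CS$.
\end{theorem}

\begin{proof}
We show that $\TQFT(\CS)$ is a quotient of the state space of a dualizable surface. Form $\CS'$ by adding points $(P,+)$ and $(P,-)$ in a small disk on each component of $\CS$. Let $C:\CS'\to\CS$ be the cylinder with vertical strands over the old points and a short arc joining each new pair. The cohomology classes of $\CS'$ and $C$ agree with that of $\CS$ away from the disks, and are fixed near the disks by compatibility.

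Let $\CM:\emptyset\to\CS\sqcup\hS_k$ be connected. Its graph has an edge colored by $P$, ending on $\hS_k$. By an isotopy, push a finger of this edge into a thin collar of each component of $\CS$, so that the graph in the collar becomes that of $C$. The cohomology class on the collar is determined by its restriction to $\CS$ and its values on the meridians of the arcs, so it is that of $C$. Cutting off the collar gives $\CM=(C\sqcup\Id_{\hS_k})\circ\CM'$, where the signature defect of $\CM'$ and the values of its class on paths to the new base points are chosen to match. The cobordism $\CM'$ is connected and contains an edge colored by $P$, so it is admissible. By \ref{Z2}, the map $\TQFT(C)$ is surjective.

The usual duality argument applies to $\CS'$. Each component of the cylinder over $\CS'$ contains an edge colored by $P$, so this cylinder is admissible both as a cobordism $\emptyset\to\CS'\sqcup\overline{\CS'}$ and as a cobordism $\overline{\CS'}\sqcup\CS'\to\emptyset$. By \ref{Z1}, the first defines a finite sum $\sum_{i=1}^n v_i\otimes w_i\in\TQFT(\CS')\otimes\TQFT(\overline{\CS'})$. The zigzag composite of the two is the identity cylinder, up to signature defect. It therefore induces an automorphism of $\TQFT(\CS')$, and the image of this automorphism lies in the span of the $v_i$. Hence $\dim\TQFT(\CS)\leq\dim\TQFT(\CS')\leq n$.
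\end{proof}

\section{Relative modularity for $\Uq$}\label{sec:gl}

\subsection{Conventions}

We work with complex super vector spaces and use the Koszul sign rule. Brackets are supercommutators and $\tau$ is the signed flip. The supertrace is $\str$, and $\str_1$, $\str_2$ are the supertraces over the first and second tensor factors. A subscript on an element of an algebra indicates the tensor factor on which it acts, so odd elements with different subscripts anticommute. Since $\str_1\tau=\str_2\tau=\Id$, homogeneous operators $a,b$ of parities $\bar a,\bar b$ satisfy
\begin{equation}\label{eq:flip}
\str_1\big(\tau\circ(a\otimes b)\big)=ab,\qquad \str_2\big(\tau\circ(a\otimes b)\big)=(-1)^{\bar a\bar b}\,ba.
\end{equation}

\subsection{The unrolled quantum group}

Let $\hbar\in\C\setminus\pi\I\Z$. Put $q^z=e^{\hbar z}$ and $\varpi=\pi\I/\hbar$, so that $q^{\varpi}=-1$. The superalgebra $\Uq$ is generated by central even elements $E$ and $K^{\pm1}$, an even element $G$ and odd elements $x,y$, with relations
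\begin{equation}\label{eq:rel}
[G,x]=x,\qquad [G,y]=-y,\qquad x^2=y^2=0,\qquad xy+yx=K-K^{-1}.
\end{equation}
It is a Hopf superalgebra in which $E$ and $G$ are primitive, $K$ is grouplike and
\[
\Delta(x)=x_1+K_1x_2,\qquad \Delta(y)=y_1K_2^{-1}+y_2,\qquad S(x)=-K^{-1}x,\qquad S(y)=-yK.
\]
This is the algebra of \cite[\S2.2]{GY}, whose generators $X,Y$ are related to ours by $x=(q-q^{-1})XK$ and $y=YK^{-1}$.

\subsection{Weight modules}

A \emph{weight module} is a finite dimensional module $W=\bigoplus_{\nu\in\C^2}W[\nu]$ such that $E$, $G$ and $K$ act on $W[\nu]$ by $\nu_E$, $\nu_G$ and $q^{\nu_E}$. Weight modules and even module maps form the abelian category $\catq$. Those with weights in $\C\times\Z$ form $\catInt$. From now on $(\catD,\Lambda)$ is either $(\catq,\C^2)$ or $(\catInt,\C\times\Z)$.

The generators $x$ and $y$ shift weights by $\gamma=(0,1)$ and $-\gamma$. In the notation \eqref{eq:forms} we have $\pair{\gamma}{\lambda}=q^{-2\lambda_E}$. Call $\lambda$ \emph{typical} if $\pair{\gamma}{\lambda}\neq1$, that is, if $\lambda_E\notin\varpi\Z$.

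\subsubsection{Simple modules}\label{sec:simples}

For $(\lambda,p)\in\Lambda\times\Ztwo$, the Kac module $V(\lambda)_p$ has basis $\{v,yv\}$, where $v$ has weight $\lambda$ and parity $p$, and
\[
xv=0,\qquad xyv=(q^{\lambda_E}-q^{-\lambda_E})v.
\]
We omit $p$ when it is even. If $\lambda$ is typical, then $V(\lambda)_p$ is simple. Otherwise it is not semisimple, and its only simple quotient is a one dimensional module $\ve(\lambda)_p$. Any simple module contains a homogeneous weight vector killed by $x$, so it is a quotient of a Kac module. Simple modules are therefore classified by their \emph{labels} $(\lambda,p)\in\Lambda\times\Ztwo$. Tensoring with $\ve(\nu)_s$ adds $(\nu,s)$ to the label.

\subsubsection{The ribbon structure}

Since $S^2=\Id$, the central grouplike element $K$ is a pivot. As in \cite{GY}, we give $\catD$ the corresponding pivotal structure. Identifying $V\otimes V^*$ with $\End_{\C}(V)$, we have
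\begin{equation}\label{eq:pivot}
\coev_V(1)=\Id_V,\quad \ev_V(f)=\str(Kf),\quad \ptr_R(F)=\str_2(K_2F),\quad \ptr_L(F)=\str_1(K_1^{-1}F).
\end{equation}
On a tensor product of two weight modules, define $\Upsilon=q^{-E_1G_2-G_1E_2}$ and $R=(1+x_1y_2)\Upsilon$.

\begin{proposition}\label{prop:ribbon}
The maps $c=\tau\circ R$ make $\catD$ a ribbon category, with twist $\theta=(K-yx)q^{-2EG}$.
\end{proposition}

\begin{proof}
The operator $R$ is natural, invertible and weight preserving. We have $\Upsilon x_1=K_2^{-1}x_1\Upsilon$ and $\Upsilon y_1=K_2y_1\Upsilon$, and likewise with the subscripts exchanged. Hence
\begin{align*}
R\,\Delta(x)&=\big(x_2+x_1(K^{-1}+yx)_2\big)\Upsilon,&
\Delta^{\mathrm{op}}(x)\,R&=\big(x_2+x_1(K-xy)_2\big)\Upsilon,\\
R\,\Delta(y)&=\big(y_1+(K-xy)_1y_2\big)\Upsilon,&
\Delta^{\mathrm{op}}(y)\,R&=\big(y_1+(K^{-1}+yx)_1y_2\big)\Upsilon.
\end{align*}
The two expressions in each line agree by \eqref{eq:rel}, so $c$ is a module map. The hexagon identities are the equalities
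\begin{align*}
R_{13}R_{23}&=(1+x_1y_3)(1+K_1x_2y_3)\Upsilon_{13}\Upsilon_{23}=(\Delta\otimes\Id)(R),\\
R_{13}R_{12}&=(1+x_1y_3)(1+x_1y_2K_3^{-1})\Upsilon_{13}\Upsilon_{12}=(\Id\otimes\Delta)(R),
\end{align*}
which hold because $y_3^2=x_1^2=0$.

To compare the partial traces of $c_{V,V}$ we may assume, by naturality, that $E$ acts on $V$ by a scalar. Put $D=q^{-EG}$. Then $R=D\otimes D+xD\otimes yD$ on $V\otimes V$, and \eqref{eq:flip} and \eqref{eq:pivot} give
\begin{align*}
\ptr_R(c_{V,V})&=K(D^2-yDxD)=(K-yx)D^2,\\
\ptr_L(c_{V,V})&=K^{-1}(D^2+xDyD)=(K^{-1}+xy)D^2.
\end{align*}
These agree, again by \eqref{eq:rel}.
\end{proof}

\subsection{Averaging and the modified trace}

For $V,W\in\catD$, let $\Hom_0(V,W)$ be the space of even weight preserving linear maps, and put $\End_0(V)=\Hom_0(V,V)$. For $f\in\Hom_0(V,W)$, define
\[
T(f)=[x,[y,f]]=-[y,[x,f]]\in\Hom_0(V,W).
\]
The two expressions are equal because $xy+yx=K-K^{-1}$ commutes with $f$.

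\begin{lemma}\label{lem:T}
The operator $T$ has the following properties.
\begin{enumerate}[label=\textup{(\roman*)}]
\item\label{T1} $T(f)$ is a module map, and $T(afb)=aT(f)b$ for module maps $a$ and $b$.
\item\label{T2} $\str(T(f)g)=\str(fT(g))$ for $f,g\in\End_0(V)$.
\item\label{T3} $T(f\otimes K)=T(f)\otimes\Id_W$ on $V\otimes W$, for $f\in\End_0(V)$.
\item\label{T4} $T(G)=K-K^{-1}$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Since $x^2=y^2=0$, the first expression for $T(f)$ commutes with $x$ and the second with $y$. The other claim is immediate.

(ii) The supertraces of $[x,[y,f]g]$ and $[y,f[x,g]]$ vanish. Expanding them shows that both sides equal $\str([y,f][x,g])$.

(iii) We have $[\Delta(y),f\otimes K]=[y,f]\otimes\Id_W$, and this operator supercommutes with the term $K_1x_2$ of $\Delta(x)$.

(iv) We have $[y,G]=y$ and $[x,y]=K-K^{-1}$.
\end{proof}

\begin{proposition}\label{prop:higman}
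A module $P\in\catD$ is projective if and only if $T(u_P)=\Id_P$ for some $u_P\in\End_0(P)$. If all weights of $P$ are typical, then one can take $u_P=(K-K^{-1})^{-1}G$, and $P$ is semisimple.
\end{proposition}

\begin{proof}
Suppose that $u_P$ exists. A surjection $\pi:W\to P$ has a linear section $s\in\Hom_0(P,W)$, and $T(su_P)$ is a module section by \ref{T1}. So $P$ is projective. If all weights of $P$ are typical, the stated $u_P$ works by \ref{T1} and \ref{T4}. The same holds for all quotients of $P$, so $P$ is semisimple.

Conversely, let $P$ be projective, let $V$ be a typical Kac module and put $Q=V\otimes(V^*\otimes P)$. By \ref{T3} we can take $u_Q=u_V\otimes K$. The surjection $\pi=\ev_V\otimes\Id_P:Q\to P$ has a module section $\iota$, and $u_P=\pi u_Q\iota$ works by \ref{T1}.
\end{proof}

\begin{proposition}\label{prop:trace}
The formula $\mt_P(f)=\str(u_Pf)$ is independent of the choice of $u_P$ and defines a modified trace on the projective objects of $\catD$. For $f\in\End_0(P)$ and typical $\lambda$,
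\begin{equation}\label{eq:dim}
\mt_P(T(f))=\str(f),\qquad \qd(V(\lambda)_p)=\frac{(-1)^p}{q^{\lambda_E}-q^{-\lambda_E}}.
\end{equation}
\end{proposition}

\begin{proof}
For module maps $f:P\to Q$ and $g:Q\to P$ between projectives, \ref{T1} and \ref{T2} give
\[
\str(u_P\,gf)=\str\big(u_P\,T(gu_Qf)\big)=\str\big(T(u_P)\,gu_Qf\big)=\str(u_Q\,fg).
\]
This is cyclicity. With $Q=P$ and $g=\Id_P$, it is also independence of $u_P$. By \ref{T3} we can take $u_{P\otimes W}=u_P\otimes K$, so the partial trace property follows from \eqref{eq:pivot}. The first equality in \eqref{eq:dim} is \ref{T2}. The second holds because $G$ has supertrace $(-1)^p$ on $V(\lambda)_p$.
\end{proof}

This is the normalization used in \cite{GY}. We next record the analogue of Schur orthogonality.

\begin{lemma}\label{lem:schur}
Let $V=V(\lambda)_p$ and $V'=V(\lambda')_{p'}$ be typical, so that $V\otimes V'^*$ has weights $\lambda-\lambda'$ and $\lambda-\lambda'\pm\gamma$.
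\begin{enumerate}[label=\textup{(\alph*)}]
\item\label{S1} If these weights are atypical, then $xy$ vanishes on the weight spaces $\lambda-\lambda'\pm\gamma$.
\item\label{S2} On $V\otimes V^*$ we have $\qd(V)\,xy=\coev_V\circ\ev_V$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Here $K^2=1$, so $xy=-yx$. One of the two weight spaces is killed by $x$ and the other by $y$.

(b) Both sides vanish in weights $\pm\gamma$. Under $V\otimes V^*=\End_{\C}(V)$, the formulas for $\Delta$ and $S$ give $x\cdot f=[x,f]$ and $y\cdot f=[y,Kf]$. For $f$ of weight zero we obtain $xy\cdot f=T(Kf)$. By Schur's lemma this equals $s\Id_V$ for a scalar $s$. Applying $\mt_V$ gives $s\,\qd(V)=\str(Kf)=\ev_V(f)$.
\end{proof}

\subsection{Meridians}

For a weight $\nu$ and a typical weight $\mu$, put
\[
F_{\nu}(\mu)=\frac{\pair{\nu}{\mu}}{1-\pair{\gamma}{\mu}}.
\]

\begin{lemma}\label{lem:meridian}
Let $U=V(\mu)_p$ be typical and let $W\in\catD$. On $W[\nu]$ we have
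\begin{equation}\label{eq:meridian}
\qd(U)\,\Phi_{U,W}=F_{\nu}(\mu)-F_{\nu}(\mu-\gamma)+\pair{\nu}{\mu}\,Kyx.
\end{equation}
\end{lemma}

\begin{proof}
The double braiding on $W\otimes U$ is
\[
R_{21}R=(1-y\otimes x)(1+Kx\otimes K^{-1}y)\Upsilon^2.
\]
Only the terms which preserve weights in $U$ contribute to the partial trace. Their sum is $(1+Kyx\otimes K^{-1}xy)\Upsilon^2$. On the basis vectors $v$ and $yv$ of $U$, the element $K^{-1}xy$ acts by $1-\pair{\gamma}{\mu}$ and $0$. On $W[\nu]\otimes v$ and $W[\nu]\otimes yv$, the operator $\Upsilon^2$ acts by $\pair{\nu}{\mu}$ and $\pair{\nu}{\mu-\gamma}$. Therefore
\[
\Phi_{U,W}=(-1)^pq^{\mu_E}\Big(\pair{\nu}{\mu}-\pair{\nu}{\mu-\gamma}+\big(1-\pair{\gamma}{\mu}\big)\pair{\nu}{\mu}\,Kyx\Big).
\]
Now use $(-1)^pq^{\mu_E}\qd(U)=(1-\pair{\gamma}{\mu})^{-1}$ and $\pair{\gamma}{\gamma}=1$.
\end{proof}

Fix a subgroup $L\subset\Lambda$ containing $\gamma$, and set
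\[
L_0=\{\nu\in L\mid\pair{\nu}{\mu}=1\text{ for all }\mu\in L\},\qquad N=[L:L_0].
\]
Every element of $L_0$ is atypical, since $\gamma\in L$. For $\nu\in L_0$ and a coset $h\in\Lambda/L$, the scalar $\pair{\nu}{h}$ is well defined.

\begin{proposition}\label{prop:kirby}
Suppose that $N$ is finite and that $h\in\Lambda/L$ consists of typical weights. Let $\Omega_h=\sum_{\mu}\qd(V(\mu))\,V(\mu)$, where $\mu$ runs over representatives of $h/L_0$. For $W\in\catD$ and $\nu\in L$, the restriction of $\Phi_{\Omega_h,W}$ to $W[\nu]$ is
\[
\begin{cases}
-N\pair{\nu}{h}\,Kxy&\text{if }\nu\in L_0,\\
0&\text{otherwise.}
\end{cases}
\]
\end{proposition}

\begin{proof}
Sum \eqref{eq:meridian} over $\mu$. As $\nu,\gamma\in L$, the function $F_{\nu}$ descends to the finite set $h/L_0$. Translation by $\gamma$ permutes this set, so the first two terms cancel in the sum. By orthogonality of the characters of $L/L_0$, the sum of the $\pair{\nu}{\mu}$ is $N\pair{\nu}{h}$ if $\nu\in L_0$ and zero otherwise. In the first case $\nu$ is atypical, so $yx=-xy$ on $W[\nu]$.
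\end{proof}

\subsection{Relative modularity}

Put $\Gr=\Lambda/L$ and $\Zt=L_0\times\Ztwo$. Let $\XX\subset\Gr$ be the image of the subgroup of atypical weights.

\begin{theorem}\label{thm:main}
Suppose that $N$ is finite and $\vartheta=1$ on $L_0$. Then $\catD$ is a TQFT finite modular $\Gr$-category relative to $(\Zt,\XX)$, with $\zeta=-N$.
\end{theorem}

\begin{proof}
Propositions \ref{prop:ribbon} and \ref{prop:trace} provide the ribbon structure and the modified trace. Since $NL\subset L_0$, the $E$-coordinates of elements of $L$ lie in $\frac{\varpi}{N}\Z$, so $\Gr/\XX$ surjects onto $\C/\frac{\varpi}{N}\Z$. Thus $\XX$ is a subgroup of infinite index, and satisfies the conditions of Definition \ref{def:relMod}.

\ref{M1} Let $\catD_g$ consist of the modules with weights in the coset $g$. Since $\gamma\in L$, every module is a direct sum of such modules.

\ref{M2} Set $\sigma(\nu,p)=\ve(\nu)_p$, with coherence maps $v\otimes v\mapsto v$. This module has twist $\vartheta(\nu)=1$ and quantum dimension $(-1)^pq^{\nu_E}=\pm1$. The group $\Zt$ acts on labels of simple modules by translation, hence freely.

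\ref{M3} If one tensor factor is one dimensional, then $R=\Upsilon$. So $\psi(g,(\nu,p))=\pair{\nu}{g}$.

\ref{M4} For $g\notin\XX$, let $\Theta(g)$ consist of the $V(\lambda)$, with $\lambda$ running over representatives of $g/L_0$. Their evaluations are non-zero, hence surjective. The category $\catD_g$ is semisimple by Proposition \ref{prop:higman}. By Section \ref{sec:simples}, each of its simple objects occurs exactly once in $\Theta(g)\otimes\sigma(\Zt)$.

\ref{M5} Let $V=V(\lambda)$ and $V'=V(\lambda')$ lie in $\Theta(g)$, and put $\Phi=\Phi_{\Omega_h,V\otimes V'^*}$. By Proposition \ref{prop:kirby} and Lemma \ref{lem:schur}\ref{S1}, the map $\Phi$ vanishes in weights $\lambda-\lambda'\pm\gamma$. If $V\neq V'$, then $\lambda-\lambda'\notin L_0$, so $\Phi=0$. If $V=V'$, then $\Phi=-Nxy$, and Lemma \ref{lem:schur}\ref{S2} gives $\qd(V)\Phi=-N\coev_V\circ\ev_V$.

It remains to check TQFT finiteness. By Fitting's lemma, two projective indecomposables with a common simple quotient are isomorphic. The simple objects of any $\catD_g$ form $N$ orbits under $\Zt$, which gives \ref{F1}. The direct sum in \ref{F2} embeds in the finite dimensional space $P$. Finally, \ref{F3} holds because a finite dimensional module is a finite direct sum of indecomposables.
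\end{proof}

The converse is needed only to explain where our data differ from those of \cite{GY}.

\begin{proposition}\label{prop:converse}
Suppose that the ribbon category $\catD$, graded by weights modulo $L$, is modular relative to some $(\Zt',\XX')$. Then $\XX\subset\XX'$, the index $N$ is finite, $\vartheta=1$ on $L_0$, and $\Zt'\simeq\Zt$.
\end{proposition}

\begin{proof}
Atypical Kac modules are not semisimple, so $\XX\subset\XX'$. Every projective is a retract of some $V\otimes W$ with $V$ a fixed typical Kac module. A modified trace is therefore determined by $\qd(V)$, and after rescaling we may assume it is $\mt$.

Each invertible module $\sigma'(k)$, $k\in\Zt'$, is some $\ve(\nu)_p$ with $\nu\in L$. Axiom \ref{M3} in degree zero gives $\nu\in L_0$, and \ref{M2} gives $\vartheta(\nu)=1$. Taking labels thus embeds $\Zt'$ in $\Zt$. By \ref{M4}, the index of $\Zt'$ in $L\times\Ztwo$ is finite, so $N$ and $m=[\Zt:\Zt']$ are finite. We must show that $m=1$.

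For $\nu\in L$, the right side of \eqref{eq:meridian} depends only on $\mu$ modulo $L_0$. So in degree zero a Kirby-colored meridian acts by $m$ times the operator of Proposition \ref{prop:kirby}. If $m>1$, there are distinct $V,V'\in\Theta(g)$ with $V\simeq\ve(\nu)_p\otimes V'$ and $\nu\in L_0$. On $V\otimes V'^*\simeq\ve(\nu)_p\otimes(V'\otimes V'^*)$, the element $xy$ acts as $\pm\Id\otimes xy$. By Lemma \ref{lem:schur}\ref{S2} this is non-zero in weight $\nu$, contradicting \ref{M5}.
\end{proof}

\subsection{Arbitrary $q$}

Take $L=0\times\C$. Both $\pair{-}{-}$ and $\vartheta$ are trivial on $L$, so $L_0=L$ and Theorem \ref{thm:main} applies.

\begin{corollary}\label{cor:arb}
For every $q$, the category $\catq$ is a TQFT finite modular $\C$-category relative to $(\C\times\Ztwo,\varpi\Z)$, with $\zeta=-1$.
\end{corollary}

\subsection{Roots of unity}

The two families of subgroups below satisfy the hypotheses of Theorem \ref{thm:main} for every $q$, and so give structures with $N=r^2$ at every root of unity. We specialize $\hbar$ only to match \cite{GY}.

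\subsubsection{The odd case}\label{sec:odd}

Let $r\geq1$ be odd and $L=\frac{2\varpi}{r}\Z\times\Z$. Then
\[
\big\langle(\tfrac{2\varpi}{r}m,n),(\tfrac{2\varpi}{r}m',n')\big\rangle=e^{-4\pi\I(mn'+m'n)/r}.
\]
Hence $L_0=2\varpi\Z\times r\Z$ and $N=r^2$. Moreover, $\vartheta(2\varpi m,rn)=q^{2\varpi m(1-2rn)}=1$.

\begin{corollary}\label{cor:odd}
Let $r\geq3$ be odd and $\hbar=2\pi\I/r$. Then $\catq$ is a TQFT finite modular $(\C/\Z\times\C/\Z)$-category relative to $\Zt\simeq\Z^2\times\Ztwo$ and $\XX=\frac12\Z/\Z\times\C/\Z$, with $\zeta=-r^2$.
\end{corollary}

\subsubsection{The even case}

Let $r\geq1$ be any integer, $\eta=(\frac{\varpi}{r},\frac1{2r})$ and $L=\Z\eta+\Z\gamma$. Then
\[
\pair{m\eta+n\gamma}{m'\eta+n'\gamma}=e^{-2\pi\I(m+rn)(m'+rn')/r^2}.
\]
Hence $N=r^2$, and $L_0$ has basis $r\eta-\gamma=(\varpi,-\frac12)$ and $r\gamma=(0,r)$. The function $\vartheta$ equals $1$ on both basis vectors. It is multiplicative on $L_0$, because $\vartheta(\lambda+\mu)=\vartheta(\lambda)\vartheta(\mu)\pair{\lambda}{\mu}$. When $\varpi=r$, the map $\lambda\mapsto(2\lambda_E,\lambda_G-\frac{\lambda_E}{2r})$ identifies $\C^2/L$ with $\C/2\Z\times\C/\Z$.

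\begin{corollary}\label{cor:even}
Let $r\geq2$ and $\hbar=\pi\I/r$. Then $\catq$ is a TQFT finite modular $(\C/2\Z\times\C/\Z)$-category relative to $\Zt\simeq\Z^2\times\Ztwo$ and $\XX=0\times\C/\Z$, with $\zeta=-r^2$.
\end{corollary}

\begin{remark}\label{rem:corrections}
These corollaries differ from \cite[\S2.7]{GY} in two ways.
\begin{enumerate}
\item There $\XX$ is a finite set. But $V(0,a)$ fails to be semisimple for every $a\in\C$, so $\XX$ must contain $0\times\C/\Z$.
\item For $r$ even and $\hbar=\pi\I/r$, the grading there is by weights modulo $L=2\Z\times\Z$. For this subgroup $(r,0)\in L_0$ and $\vartheta(r,0)=q^r=-1$. By Proposition \ref{prop:converse}, no choice of $(\Zt,\XX)$ makes that grading relative modular.
\end{enumerate}
\end{remark}

\subsection{Integral weight modules}

The subgroups of Section \ref{sec:odd} lie in $\C\times\Z$, so Theorem \ref{thm:main} applies to them with $\catD=\catInt$.

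\begin{corollary}\label{cor:int}
For every $q$ and every odd $r\geq1$, the category $\catInt$ is a TQFT finite modular $\C/\frac{2\varpi}{r}\Z$-category relative to $\Zt\simeq\Z^2\times\Ztwo$ and $\XX=\frac{\varpi}{r}\Z/\frac{2\varpi}{r}\Z$, with $\zeta=-r^2$.
\end{corollary}

The case $r=1$ is \cite[Theorem 2.23]{GY}, and the case $r\geq3$, $\hbar=2\pi\I/r$ is \cite[Theorem 2.25]{GY}. At any other root of unity, including those of even order, each odd $r\geq3$ gives a structure distinct from that with $r=1$. This accounts for all cases of \cite[Theorem 2]{GY}.

\begin{remark}
The restriction to odd $r$ in Corollary \ref{cor:int} cannot be avoided by another choice of $L$. If $L\subset\C\times\Z$ contains $\gamma$ and $N$ is finite, then $L=\frac{a}{b}\varpi\Z\times\Z$ for coprime integers $a$ and $b$. In this case $L_0=a\varpi\Z\times b\Z$ and $N=b^2$. The condition $\vartheta(a\varpi,0)=1$ forces $a$ to be even, and hence $b$ to be odd.
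\end{remark}

\end{document}
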